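\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{mathptmx}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\ini}{in}

\title{Cartan--Betti numbers and proper sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nagel, R\"omer and Vinai that a graded ideal in an exterior algebra has the same Cartan--Betti numbers as its generic initial ideal if and only if it is componentwise linear, and if and only if a generic sequence of linear forms is proper. The same argument yields their inequalities for Cartan--Betti numbers and their characterization of Gotzmann ideals. It uses no formula for the Betti numbers of stable ideals, no Gr\"obner deformation and no theorem on the regularity of generic initial ideals.
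\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a graded ideal in a polynomial ring of characteristic $0$. Its graded Betti numbers can only grow when $I$ is replaced by its generic initial ideal or by its lexsegment ideal. They stay the same exactly when $I$ is componentwise linear \cite{AHH00} or Gotzmann \cite{HH}, respectively. Conca \cite{Co} extended these results to the Koszul homology of generic linear forms.

Now let $E=K\langle e_1,\dots,e_n\rangle$ be the exterior algebra over an infinite field $K$, and let $J\subsetneq E$ be a graded ideal. Write $\gin_\tau(J)$ for its generic initial ideal with respect to a term order $\tau$ with $e_1>\dots>e_n$, and $\gin(J)$ if $\tau$ is the reverse lexicographic order. Write $\lex(J)$ for the squarefree lexsegment ideal with the Hilbert function of $J$. Nagel, R\"omer and Vinai \cite{NRV} introduced the Cartan--Betti numbers
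$$
\beta_{ijp}(E/J)=\dim_K H_i(f_1,\dots,f_p;E/J)_j ,
$$
the dimensions of the Cartan homology of generic linear forms $f_1,\dots,f_p$. For $p=n$ these are the graded Betti numbers. They proved that, for all $i,j,p$ and $\tau$,
\begin{equation}\label{chain}
\beta_{ijp}(E/J)\le\beta_{ijp}(E/\gin(J))\le\beta_{ijp}(E/\gin_\tau(J))\le\beta_{ijp}(E/\lex(J)),
\end{equation}
and they determined when equality holds.

\begin{thm}[\cite{NRV}]\label{main}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\beta_{ijp}(E/J)=\beta_{ijp}(E/\gin(J))$ for all $i,j,p$;
\item[(ii)] $\beta_{1jn}(E/J)=\beta_{1jn}(E/\gin(J))$ for all $j$;
\item[(iii)] $J$ is componentwise linear;
\item[(iv)] a generic basis $f_1,\dots,f_n$ of $E_1$ is a proper sequence for $E/J$.
\end{enumerate}
\end{thm}

Here (iii) means that for every $d$ the ideal $J_{\langle d\rangle}$ generated by $J_d$ has a linear resolution. Proper sequences are defined in Section \ref{proper}.

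\begin{thm}[\cite{NRV}]\label{gotz}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\beta_{ijp}(E/J)=\beta_{ijp}(E/\lex(J))$ for all $i,j,p$;
\item[(ii)] $\beta_{1jn}(E/J)=\beta_{1jn}(E/\lex(J))$ for all $j$;
\item[(iii)] $J$ is Gotzmann, i.e.\ $\dim_K E_1J_j=\dim_K E_1\lex(J)_j$ for all $j$;
\item[(iv)] $J$ is componentwise linear and $\beta_{0jp}(E/J)=\beta_{0jp}(E/\lex(J))$ for all $j,p$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{main} in \cite{NRV} takes (ii) $\Rightarrow$ (iii) from Aramova, Herzog and Hibi \cite{AHH00}. For (iii) $\Rightarrow$ (iv) it needs a deformation argument, the computation of the Cartan homology of stable ideals in \cite{AHH97}, and the theorem of Aramova and Herzog \cite{AH} that $J$ and $\gin(J)$ have the same regularity. The inequalities \eqref{chain} need in addition a lemma of Conca on generic initial spaces and a counting theorem from \cite{AHH98}. Later, Murai and Singla \cite{MS} refined the case $p=n$ strand by strand. They, and also K\"ampf and Kubitzke \cite{KK}, bound Cartan homology by generic annihilator numbers, following Conca, Herzog and Hibi \cite{CHH}.

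In this note we prove \eqref{chain} and both theorems without any of these results. The starting point is that a basis $f_1,\dots,f_n$ of $E_1$ is proper for $E/J$ if and only if
\begin{equation}\label{star}
\m J\cap(f_1,\dots,f_p)=(f_1,\dots,f_p)J\qquad\text{for all }p,
\end{equation}
where $\m=(e_1,\dots,e_n)$. This condition is a separate condition on each $J_d$, and it is evident for stable ideals. In Section \ref{proper} we show directly that some basis satisfies it if and only if $J$ is componentwise linear. In Section \ref{compare} we write the difference between the Cartan--Betti numbers of a strongly stable ideal and those of $J$ as a sum of non-negative terms. This finishes the proof of Theorem \ref{main}. Section \ref{lexsec} adds the counting lemma needed for $\lex(J)$.

Apart from textbook algebra and the definitions of the ideals involved, we quote two basic facts from \cite[Sections 1 and 2]{AHH97}: the Cartan complex of independent linear forms resolves the quotient by these forms, and generic initial ideals are strongly stable. Several steps adapt known arguments, and we name the source at each of them.

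\section{Cartan homology and proper sequences}\label{proper}

Let $f_1,\dots,f_n$ be a basis of $E_1$. For $0\le p\le n$ put $L_p=(f_1,\dots,f_p)$. The \emph{Cartan complex} $C(p;M)$ of a finitely generated graded $E$-module $M$ is given by
$$
C_i(p;M)=\bigoplus_{a\in\N^p,\ |a|=i}M\,x^{(a)},\qquad \partial=f_1y_1+\dots+f_py_p .
$$
Here $x^{(a)}$ has degree $|a|$, and the operator $y_k$ lowers $a_k$ by one, or kills $x^{(a)}$ if $a_k=0$. The $y_k$ commute with each other and with $\partial$. We denote the homology by $H_i(p;M)$, or by $H_i(p)$ if $M$ is understood.

The complex $C(p;E)$ is a free resolution of $E/L_p$. Applying this fact to $E$ and to its subalgebra $K\langle f_1,\dots,f_p\rangle$ gives
\begin{equation}\label{tor}
H_i(p;M)\cong\Tor_i^E(E/L_p,M)\cong\Tor_i^{K\langle f_1,\dots,f_p\rangle}(K,M).
\end{equation}
In particular, $H_0(p;E/J)=E/(J+L_p)$ and $H_1(p;E/J)=(J\cap L_p)/L_pJ$. Note that $H_0(0)=M$ and $H_i(0)=0$ for $i>0$.

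The chain map $y_p$ from $C(p;M)$ to itself is surjective with kernel $C(p-1;M)$. Hence there is a long exact sequence
\begin{equation}\label{les}
H_i(p)_{j-1}\xrightarrow{\delta_i}H_i(p-1)_j\to H_i(p)_j\xrightarrow{y_p}H_{i-1}(p)_{j-1}\xrightarrow{\delta_{i-1}}H_{i-1}(p-1)_j .
\end{equation}

The dimension of $H_i(p;M)_j$ is an upper semicontinuous function of the basis, viewed as a point of $\GL_n(K)$. A property holds for a \emph{generic} basis if it holds on a non-empty Zariski open set. Since $K$ is infinite, finitely many such sets always meet.

\begin{defi}
The \emph{Cartan--Betti number} $\beta_{ijp}(M)$ is the generic value of $\dim_K H_i(p;M)_j$. A basis is \emph{proper} for $M$ if $\delta_i=0$ in \eqref{les} for all $i\ge1$ and all $j,p$.
\end{defi}

We first show that properness can be tested on $H_1$. For Koszul homology this is a theorem of K\"uhl \cite{Ku}, and the diagram chase below resembles the one in \cite[Section 2]{CHH}. See also \cite[Section 4]{MS} for rigidity over $E$.

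\begin{lem}\label{test}
For a basis of $E_1$ and the module $E/J$, the following are equivalent:
\begin{enumerate}
\item[(i)] the basis is proper;
\item[(ii)] $\delta_1=0$ for all $j,p$;
\item[(iii)] $\m J\cap L_p=L_pJ$ for all $p$;
\item[(iv)] $H_1(p;E/J_{\langle d\rangle})_{d+1}=0$ for all $p,d$.
\end{enumerate}
In particular, the proper bases form a Zariski open set.
\end{lem}

\begin{proof}
By \eqref{les}, the maps $\delta_i$ vanish for all $j,p$ if and only if all the natural maps $H_i(p)\to H_i(n)$ are injective. The kernel of $H_1(p)\to H_1(n)=J/\m J$ is $(\m J\cap L_p)/L_pJ$. Its component of degree $d+1$ is $H_1(p;E/J_{\langle d\rangle})_{d+1}$, because $(\m J)_{d+1}=E_1J_d$. Thus (ii), (iii) and (iv) are equivalent, and they follow from (i).

Assume (ii). We show by induction on $i+p$ that $H_i(p)\to H_i(n)$ is injective for $i\ge 1$. The cases $i=1$ and $p=0$ are settled. Otherwise let $z\in H_i(p)$ map to zero in $H_i(n)$. Since $y_p$ also acts on $C(n;E/J)$, the class $y_pz\in H_{i-1}(p)$ maps to zero in $H_{i-1}(n)$. So $y_pz=0$ by induction, and $z$ comes from some $z'\in H_i(p-1)$. This class maps to zero in $H_i(n)$, so $z'=0$ by induction. Hence $z=0$.

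Finally, (iv) consists of finitely many open conditions.
\end{proof}

The next result replaces the two theorems quoted from \cite{AH} and \cite{AHH00}. It is an exterior relative of the regularity criterion of Bayer and Stillman \cite{BS}. The idea of making $y_p$ surjective in large homological degrees is due to Aramova and Herzog \cite{AH}.

\begin{prop}\label{linear}
An ideal $I$ generated in degree $d$ has a linear resolution if and only if there is a basis of $E_1$ with $H_1(p;E/I)_{d+1}=0$ for all $p$.
\end{prop}

\begin{proof}
Write $H_i(p)=H_i(p;E/I)$ and consider the condition
\begin{equation}\tag{$R_p$}
H_i(p)_j=0\qquad\text{for all } i\ge1 \text{ and } j\ge i+d .
\end{equation}
By \eqref{tor}, the ideal $I$ has a linear resolution if and only if $(R_n)$ holds.

Suppose that $H_1(p)_{d+1}=0$ for all $p$. If $j>d+1$ and $H_1(p)_{j-1}=0$ for all $p$, then by \eqref{les} each $H_1(p)_j$ embeds into $H_1(n)_j=(I/\m I)_j=0$. Thus $H_1(p)_j=0$ for all $j>d$ and all $p$. The three middle terms of \eqref{les} now give the vanishing in $(R_p)$ by induction on $i+p$. In particular, $(R_n)$ holds.

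For the converse it suffices to show that if $p\ge2$ and $(R_p)$ holds, then $(R_{p-1})$ holds after a linear change of $f_1,\dots,f_p$. Indeed, such a change does not affect $L_p,\dots,L_n$. So, starting from $(R_n)$, we arrive at a basis satisfying every $(R_p)$.

First we treat large $i$. The graded $K$-dual of $C(p;E/I)$ is the finitely generated module $(E/I)^*\otimes_K S$ over $S=K[y_1,\dots,y_p]$, with an $S$-linear differential. Hence its homology $N=\bigoplus_i H_i(p)^*$ is a finitely generated graded $S$-module. Choose a linear form $y\neq0$ of $S$ that avoids all associated primes of $N$ other than $(y_1,\dots,y_p)$. Then $0:_Ny$ has finite length. A linear change of the $y_k$, together with the dual change of the $f_k$, preserves $\sum f_ky_k$, so we may assume $y=y_p$. Thus $y_p\colon H_{i+1}(p)\to H_i(p)$ is surjective for $i\gg0$. By \eqref{les}, $H_i(p-1)$ embeds into $H_i(p)$ for these $i$. So the vanishing in $(R_{p-1})$ holds for $i\gg0$.

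Suppose that it fails for some $i\ge1$, and take the largest such $i$. Let $F$ be the minimal graded free resolution of $E/I$ over $K\langle f_1,\dots,f_{p-1}\rangle$. By \eqref{tor}, $F_i$ has a basis element $u$ of degree at least $i+d$, while $F_{i+1}$ is generated in degrees at most $i+d$. By minimality, $u$ has coefficient zero in every element of the image of $F_{i+1}$. Hence $f_1\cdots f_{p-1}u$ is not a boundary. But it is a cycle, again by minimality, since $f_1\cdots f_{p-1}$ annihilates the maximal ideal of $K\langle f_1,\dots,f_{p-1}\rangle$. This contradicts the exactness of $F$ at $F_i$.
\end{proof}

\begin{cor}\label{cl}
The ideal $J$ is componentwise linear if and only if a generic basis is proper for $E/J$.
\end{cor}

\begin{proof}
For each $d\le n$, the bases with $H_1(p;E/J_{\langle d\rangle})_{d+1}=0$ for all $p$ form an open set. By Proposition \ref{linear}, it is non-empty exactly when $J_{\langle d\rangle}$ has a linear resolution. By Lemma \ref{test}, the intersection of these sets is the set of proper bases.
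\end{proof}

Thus \eqref{star} plays a role similar to that of complete $\m$-fullness over the polynomial ring \cite{HW}.

\section{Cartan--Betti numbers of generic initial ideals}\label{compare}

We identify a monomial $e_F$ with the set $F\subseteq[n]$. A family of $d$-subsets of $[n]$ is \emph{strongly stable} if it is closed under replacing an element of a set by a smaller element not in that set. A monomial ideal $G$ is strongly stable if each $G_d$ is. We write $m_{\le k}(\cA)$ for the number of members of a family $\cA$ that are contained in $[k]$. The following two lemmas are standard (cf.\ \cite[Section 2]{NRV}), and we include their proofs.

\begin{lem}\label{stable}
Let $G$ be strongly stable. Then a generic basis is proper for $E/G$, and
$$
\beta_{0jp}(E/G)=\dim_K\bigl(E/(G+(e_{n-p+1},\dots,e_n))\bigr)_j=\binom{n-p}{j}-m_{\le n-p}(G_j).
$$
\end{lem}

\begin{proof}
Take the basis $e_n,\dots,e_1$, so that $L_p=(e_{n-p+1},\dots,e_n)$. If $e_F\in\m G\cap L_p$, then $\max F>n-p$, and $e_{F\setminus\{\max F\}}\in G$ by stability. Hence $e_F\in L_pG$, and this basis is proper by Lemma \ref{test}. By Gaussian elimination, the ideals $L_p$ of a generic basis are the images of these under a substitution $e_k\mapsto e_k+\sum_{l<k}a_{lk}e_l$. Such a substitution fixes $G$, and both claims follow.
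\end{proof}

\begin{lem}\label{zero}
One has $\beta_{0jp}(E/J)=\beta_{0jp}(E/\gin(J))\le\beta_{0jp}(E/\gin_\tau(J))$ for all $j,p,\tau$.
\end{lem}

\begin{proof}
Let $g\in\GL_n(K)$ be generic and $L=(e_{n-p+1},\dots,e_n)$. Then $\beta_{0jp}(E/J)$ is the dimension of $(E/(gJ+L))_j$, and $\ini_\tau(gJ+L)\supseteq\gin_\tau(J)+L$. The inclusion is an equality for the reverse lexicographic order, where the monomials in $L$ come last in each degree. Now apply Lemma \ref{stable}.
\end{proof}

All comparisons come from the next result. As in \cite{CHH}, \cite{MS} and \cite{KK}, we count dimensions along \eqref{les}. We subtract the counts for two ideals, so that no closed formula is needed.

\begin{prop}\label{comp}
Let $G$ be a strongly stable ideal with the same Hilbert function as $J$, and assume that $\beta_{0jp}(E/J)\le\beta_{0jp}(E/G)$ for all $j,p$. Then $\beta_{ijp}(E/J)\le\beta_{ijp}(E/G)$ for all $i,j,p$. Moreover, the following are equivalent:
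\begin{enumerate}
\item[(i)] equality holds for all $i,j,p$;
\item[(ii)] equality holds for $i=1$, $p=n$ and all $j$;
\item[(iii)] equality holds for $i=0$ and all $j,p$, and a generic basis is proper for $E/J$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $c_{ijp}=\beta_{ijp}(E/G)-\beta_{ijp}(E/J)$. By assumption, $c_{0jp}\ge0$ and $c_{ij0}=0$. For a generic basis, let $r_{ijp}$ be the rank of $\delta_i$ in \eqref{les} for the module $E/J$. (Only finitely many genericity conditions occur for bounded $i$.) Then, for $i,p\ge1$,
$$
\beta_{ijp}=\beta_{i,j,p-1}+\beta_{i-1,j-1,p}-r_{ijp}-r_{i-1,j,p},\qquad r_{0jp}=\beta_{0,j,p-1}-\beta_{0jp},
$$
where $\beta$ refers to $E/J$. The same equations hold for $E/G$, where by Lemma \ref{stable} the ranks of the $\delta_i$ with $i\ge1$ are zero. We subtract, and for $i=1$ we also sum over $p$. The result is
\begin{align}
c_{1jp}&=c_{0jp}+\sum_{q=1}^p\bigl(c_{0,j-1,q}+r_{1jq}\bigr),\label{one}\\
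c_{ijp}&=c_{i,j,p-1}+c_{i-1,j-1,p}+r_{ijp}+r_{i-1,j,p}\qquad(i\ge2).\label{two}
\end{align}
By induction, all $c_{ijp}$ are non-negative, and all of them vanish if (iii) holds. Clearly (i) implies (ii). If (ii) holds, then \eqref{one} with $p=n$ forces all $c_{0jq}$ and all $r_{1jq}$ to vanish. By Lemma \ref{test}, this is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{zero}, Proposition \ref{comp} applies to $G=\gin(J)$, with equality for $i=0$. Hence (i), (ii) and (iv) are equivalent. The equivalence of (iii) and (iv) is Corollary \ref{cl}.
\end{proof}

Lemma \ref{zero} and Proposition \ref{comp}, applied to the pairs $(J,\gin(J))$ and $(\gin(J),\gin_\tau(J))$, also give the first two inequalities in \eqref{chain}.

\begin{rem}
In \cite{NRV} the homology $H_i(p)$ is set to zero for $i>p$. Cartan homology need not vanish in this range, as $E/J=K$ shows, so we have kept all $i$. The statements with the truncated convention follow from ours. Indeed, the truncated form of (i) in either theorem lies between (i) and (ii), and truncated properness lies between (i) and (ii) of Lemma \ref{test}.
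\end{rem}

\section{Cartan--Betti numbers of lexsegment ideals}\label{lexsec}

Write $d$-subsets of $[n]$ as increasing sequences and list them as in a dictionary. A \emph{lexsegment} is an initial part of this list; it is strongly stable. The \emph{shadow} $\nabla\cA$ of a family $\cA$ of $d$-subsets consists of the $(d+1)$-subsets of $[n]$ that contain a member of $\cA$. If $\cA$ is strongly stable, then $F\in\nabla\cA$ if and only if $F\setminus\{\max F\}\in\cA$. Counting by the value of $\max F$ gives
\begin{equation}\label{shadow}
|\nabla\cA|=\sum_{k=0}^{n-1}m_{\le k}(\cA).
\end{equation}
The following inequality is due to Aramova, Herzog and Hibi \cite{AHH98}. We prove it by the kind of induction familiar from Frankl's proof of the Kruskal--Katona theorem \cite{Fr} and Green's proof of Macaulay's theorem \cite{Gr}.

\begin{lem}\label{lexlem}
Let $\cA$ be a strongly stable family and $\cB$ a lexsegment of $d$-subsets of $[n]$ with $|\cB|\le|\cA|$. Then $m_{\le k}(\cB)\le m_{\le k}(\cA)$ for $0\le k\le n$.
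\end{lem}

\begin{proof}
We use induction on $n$; the cases $n=0$ and $d=0$ are trivial. Put
$$
\cA_0=\{F\in\cA: n\notin F\},\qquad \cA_1=\{F\setminus\{n\}: n\in F\in\cA\},
$$
and define $\cB_0,\cB_1$ likewise. On the ground set $[n-1]$, where we now take shadows, $\cA_0,\cA_1$ are strongly stable, $\cB_0,\cB_1$ are lexsegments, and $\nabla\cA_1\subseteq\cA_0$. By induction it suffices to show $|\cB_0|\le|\cA_0|$. This is clear if $|\cA_1|\le|\cB_1|$.

Otherwise let $U$ be the first $(d-1)$-subset of $[n-1]$ outside $\cB_1$. Then $\cB'=\cB_1\cup\{U\}$ is a lexsegment with $|\cB'|\le|\cA_1|$. Every $F\in\cB_0$ precedes $U\cup\{n\}$, because the latter set is not in $\cB$. So $F\setminus\{\max F\}$ precedes or equals $U$, which shows $\cB_0\subseteq\nabla\cB'$. Induction and \eqref{shadow} now give
$|\cB_0|\le|\nabla\cB'|\le|\nabla\cA_1|\le|\cA_0|$.
\end{proof}

\begin{proof}[Proof of the last inequality in \eqref{chain} and of Theorem \ref{gotz}]
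Lemmas \ref{zero}, \ref{stable} and \ref{lexlem} give
$$
\beta_{0jp}(E/J)\le\beta_{0jp}(E/\gin_\tau(J))\le\beta_{0jp}(E/\lex(J)).
$$
Thus Proposition \ref{comp} applies to the pair $(\gin_\tau(J),\lex(J))$, which completes \eqref{chain}. It also applies to the pair $(J,\lex(J))$. Together with Corollary \ref{cl}, this shows that (i), (ii) and (iv) of Theorem \ref{gotz} are equivalent. Finally, (ii) and (iii) are equivalent because $\beta_{1jn}(E/J)=\dim_KJ_j-\dim_KE_1J_{j-1}$.
\end{proof}

\begin{rem}
The comparison of exterior shifting operations in \cite[Section 4]{NRV} is deduced there from \eqref{chain} and Theorem \ref{main} by Alexander duality. We have nothing to change in that deduction.
\end{rem}

\end{document}
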